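\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{The Theorems of Katona and Kleitman\\ in a Random Subset of the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\pow}{\mathcal P}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\av}{av}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{$t$-intersecting} if any two of its members share at
least $t$ elements. Katona determined the largest possible size $K$ of such a
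family in $\pow[n]$. Balogh, Treglown and Wagner asked for which $p$ the largest
$t$-intersecting subfamily of a $p$-random subset of $\pow[n]$ has size
$(1+o(1))pK$, and they answered this for $t=o(\sqrt n)$. We find the exponent of
the threshold for all remaining $t$: the threshold is $D^{-1+o(1)}$, where
$D=\binom{\lfloor(n+t)/2\rfloor-1}{t-1}$. We obtain the same threshold for
Kleitman's theorem on sets of given diameter, and we show that there are
$2^{(1+o(1))K}$ $t$-intersecting families whenever $2\le t\le n-2$.

The main step is a supersaturation theorem with the best possible exponent: any
$(1+\varepsilon)K$ sets contain at least $KD^{1-o(1)}$ pairs at distance greater
than $n-t$. We prove it by compressing the family and reflecting the walks
associated with its members.
\end{abstract}

\section{Introduction}\label{intro}

A family $\A\subset\pow[n]$ is \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all
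$A,B\in\A$. How large can such a family be? Let $n'$ be whichever of $n$ and $n-1$
has the same parity as $t$. Katona~\cite{katona} proved that we cannot do better
than
\[
\K=\{A\subset[n]:|A\cap[n']|\ge(n'+t)/2\}.
\]
Writing $r=\lfloor(n-t)/2\rfloor$, the size of this family is
\[
K=K(n,t)=\begin{cases}
\sum_{i\le r}\binom ni&\text{if $n-t$ is even,}\\[2pt]
\sum_{i\le r}\binom ni+\binom{n-1}r&\text{if $n-t$ is odd.}
\end{cases}
\]
A $t$-intersecting family has \emph{diameter} at most $n-t$, meaning that
$|A\sd B|\le n-t$ for any two of its members. Kleitman~\cite{kleitman} showed that
this weaker condition already forces $|\A|\le K$.

We are interested in whether these theorems survive in a sparse random subset of
the cube. Let $\pow(n,p)$ contain each subset of $[n]$ independently with
probability $p$. The random version of Sperner's theorem was proved by Balogh,
Mycroft and Treglown~\cite{bmt} and by Collares Neto and Morris~\cite{cm}, and the
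study of the Erd\H os--Ko--Rado theorem in random hypergraphs was begun by Balogh,
Bohman and Mubayi~\cite{bbm}. For Katona's theorem, Balogh, Treglown and Wagner
raised the following problem.

\begin{problem}[{\cite[Question 6.1]{btw}}]\label{prob}
Let $t=t(n)$. For which $p$ does the largest $t$-intersecting subfamily of
$\pow(n,p)$ have size $(1+o(1))pK$ with high probability?
\end{problem}

They solved the problem for $t=o(\sqrt n)$, where the condition is
$p=2^{-o(\sqrt n\log n)}$. This is exactly the range in which $\K$ is
asymptotically half of the cube. We know of no earlier answer outside it.

Since $K\le2$ when $t\ge n-1$, we assume that $t\le n-2$. We may also restrict
attention to $pK\to\infty$. Indeed, if $pK\to0$ then $(1+o(1))pK$ is not an
integer, and if $pK\to\mu\in(0,\infty)$ then $|\K\cap\pow(n,p)|>2\mu$ with
probability bounded away from zero. The answer is expressed in terms of
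\[
D=D(n,t)=\binom{r+t-1}{t-1}.
\]
When $n-t$ is even, $D$ is the number of members of $\K$ that meet a given set of
size $(n+t)/2-1$ in fewer than $t$ elements. Our main result locates the threshold
at $D^{-1+o(1)}$ throughout the range left open in~\cite{btw}.

\begin{theorem}\label{tkat}
Let $c,\eta>0$ be fixed and let $c\sqrt n\le t\le n-2$. Let $X$ be the size of the
largest $t$-intersecting subfamily of $\pow(n,p)$.
\begin{enumerate}
\item[(i)] If $p\ge D^{-1+\eta}$ then $X=(1+o(1))pK$ with high probability.
\item[(ii)] If $p\le D^{-1-\eta}$ and $pK\to\infty$ then $X\ge(1+\gamma)pK$ with
high probability, where $\gamma=\gamma(c,\eta)>0$.
\end{enumerate}
\end{theorem}

For example, if $t=n^{\alpha}$ with $1/2\le\alpha<1$ then the threshold is
$n^{-(1-\alpha+o(1))t}$. When $t$ has order $\sqrt n$ we also decide the borderline
case $p=D^{-1+o(1)}$, and so obtain a necessary and sufficient condition
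(Corollary~\ref{croot}). For larger $t$ we do not decide the borderline case.

For Kleitman's theorem the same formula holds all the way down to $t=2$.

\begin{theorem}\label{tkle}
Let $\eta>0$ be fixed, let $t\ge2$ and suppose that $n-t\to\infty$. Let $X$ be the
size of the largest subfamily of $\pow(n,p)$ of diameter at most $n-t$. Then (i)
and (ii) of Theorem~\ref{tkat} hold, with $\gamma=\gamma(\eta)$.
\end{theorem}

Both results come from a counting theorem. Call a pair of distinct sets $A,B$
\emph{far} if $|A\sd B|>n-t$, that is, if they agree on fewer than $t$ points. Call
it \emph{$t$-disjoint} if $|A\cap B|<t$. Every far pair is $t$-disjoint. Write
$e(\A)$ for the number of far pairs in $\A$.

\begin{theorem}\label{tsup}
Let $\varepsilon,\eta>0$ and let $n$ be sufficiently large. If $2\le t\le n-2$ and
$\A\subset\pow[n]$ has $|\A|\ge(1+\varepsilon)K$, then $e(\A)\ge KD^{1-\eta}$.
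\end{theorem}

For $t=1$ the least number of $t$-disjoint pairs was studied by
Frankl~\cite{fdis} and Ahlswede~\cite{ahl}. For $t=o(\sqrt n)$,
Theorem~\ref{tsup} is easy, since $\A$ contains more than half of the vertices of a
regular graph. For larger $t$ we need an argument precise enough to tell
$(1+\varepsilon)K$ sets from $K$ sets, even when $K$ is exponentially smaller than
$2^n$. Estimates that see only the exponential order of $|\A|$, such as those
in~\cite{ops}, cannot do this.

Compression has the required precision. In a compressed family, Frankl's random
walk method~\cite{fwalk} pairs a suitable set $A$ with a far partner, namely the
complement of $A$ together with the first $t-1$ elements of $A$ (see
also~\cite{flst}). Unfortunately this gives one partner, and we need about $D$ of
them. There need not be any others: in the family of all supersets of $[t-1]$,
each set lies in exactly one far pair.

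We show that this behaviour is too rare to matter. In \S\ref{comp} we find at least
$|\A|-K$ sets $A\in\A$ for which the first $t-1$ elements may be replaced by any
$t-1$ elements that `keep ahead of' the walk of $A$. In \S\ref{count} we count
these choices and prove Theorem~\ref{tsup}. When $t$ is linear in $n$, an entropy
inequality is needed for the walks that stray from a straight line. In
\S\ref{main} we deduce Theorems~\ref{tkat} and~\ref{tkle}, using graph containers
as in~\cite{btw}. We end in \S\ref{end} with some questions.

We write $[n]=\{1,\ldots,n\}$ and $A^c=[n]-A$. Logarithms are natural, and limits
are taken as $n\to\infty$. We write $\av x_j$ for the average of
$x_1,\ldots,x_q$. For $-1\le x\le1$, we write $H(x)$ for the entropy of the
distribution $\big(\frac{1+x}2,\frac{1-x}2\big)$. For $0\le y\le a\le1$, we write
$J(y,a)$ for the entropy of
\begin{equation}\label{law}
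\Big(\frac{a+y}2,\ \frac{a-y}2,\ \frac{1-a}2,\ \frac{1-a}2\Big).
\end{equation}
These are the probabilities of $++$, $--$, $+-$ and $-+$ for two random signs
that each have mean $y$ and that agree with probability $a$.

\section{Compression and reflection}\label{comp}

The \emph{walk} of a set $A\subset[n]$ is given by $S_A(i)=2|A\cap[i]|-i$ for
$0\le i\le n$. We say that $B$ \emph{dominates} $A$ if $S_B(i)\ge S_A(i)$ for all
$i$. A family is \emph{compressed} if it contains every set that dominates one of
its members.

We first apply the compressions of Erd\H os, Ko and Rado~\cite{ekr} and of
Kleitman~\cite{kleitman}. It is known that compressions can be used for counting
in families that are not intersecting; see Russell~\cite{russell}, where
intersecting subfamilies of every order are counted. We need only pairs.

\begin{lemma}\label{lcomp}
For every $\A\subset\pow[n]$ there is a compressed family of the same size with no
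more far pairs, and no more $t$-disjoint pairs, than $\A$.
\end{lemma}

\begin{proof}
Let $\sigma$ be either the map $A\mapsto A\sd\{i\}$, or the map that exchanges two
points $i<j$. In each orbit of size two, call the set containing $i$
\emph{preferred}. Whenever such an orbit contains exactly one member of $\A$,
replace that member by the preferred set.

The pairs within an orbit do not change, so consider two different orbits that
both meet $\A$. Suppose that one of them lies entirely in $\A$. Since $\sigma$ is
an isometry, $A$ and $\sigma A$ have equally many far partners in this orbit. Nor
can a move increase the number of $t$-disjoint partners there, because it either
adds an element or is induced by a permutation of $[n]$ that preserves the orbit.
Otherwise both orbits have size two and contain one member of $\A$. We then end
with the two preferred sets, which have the least distance and the largest
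intersection of the four possible pairs. So neither count increases.

Each move increases $\sum_{A\in\A}\sum_{a\in A}(n+1-a)$. Hence we eventually reach
a family that is closed under adding elements and under moving elements to the
left. If $B$ dominates $A$, then the first $|A|$ elements of $B$ are obtained by
moving elements of $A$ to the left. So this family is compressed.
\end{proof}

Call a set $T\subset A$ \emph{admissible} for $A$ if $|T|=t-1$ and
\[
|T\cap[i]|\ge\min\{S_A(i),\,t-1\}\qquad\text{for all }i.
\]
Write $N(A)$ for the number of admissible sets. Note that $N(A)$ does not depend
on any family.

\begin{lemma}\label{lrefl}
Let $\A$ be compressed. Then there is a family $\W\subset\A$ with
$|\W|\ge|\A|-K$ such that each $A\in\W$ lies in at least $N(A)$ far pairs of $\A$.
\end{lemma}

\begin{proof}
If the walk of $A$ reaches $t-1$, let $\tau$ be the first time that it does so, and
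obtain $A^*$ by reflecting the walk after time $\tau$. Thus $S_{A^*}(i)=S_A(i)$
for $i\le\tau$, and $S_{A^*}(i)=2(t-1)-S_A(i)$ for $i\ge\tau$. If the walk never
reaches $t-1$, put $\tau=n$ and $A^*=A$. The map $A\mapsto A^*$ is an involution.

Suppose that $A\ne A^*$. Then $\tau\le n-1\le n'$, and so
$S_A(n')+S_{A^*}(n')=2(t-1)$. Both terms have the same parity as $t$, so one of
them is at least $t$. In other words, one of $A$ and $A^*$ lies in $\K$. There are
therefore at most $K$ orbits of size two. Let
\[
\W=\{A\in\A:A^*\in\A\}.
\]
The members of $\A-\W$ lie in distinct orbits of size two, so $|\W|\ge|\A|-K$.

Now let $A\in\W$, let $T$ be admissible for $A$, and put $B=A^c\cup T$. Then
\[
S_B(i)=2|T\cap[i]|-S_A(i).
\]
For $i\le\tau$ we have $|T\cap[i]|\ge S_A(i)$, so $S_B(i)\ge S_{A^*}(i)$. For
$i>\tau$ we have $|T\cap[i]|=t-1$, so $S_B(i)=S_{A^*}(i)$. Hence $B$ dominates
$A^*$, and $B\in\A$. The sets $A$ and $B$ agree precisely on $T$. So they form a
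far pair, and different choices of $T$ give different pairs.
\end{proof}

\section{Counting far pairs}\label{count}

In this section we prove Theorem~\ref{tsup}. Throughout it, $\varepsilon>0$ is
fixed, $2\le t\le n-2$, and $\A$ is a compressed family with
$|\A|\ge(1+\varepsilon)K$. We work along a sequence of values of $n$ on which
$t/n$ tends to a limit $\theta$.

\subsection{Background}

We begin by recording the sizes of $K$ and $D$. The graph of far pairs on
$\pow[n]$ is regular, of degree $\Delta=\sum_{j<t}\binom nj$. We have
\[
\Big(\frac r{t-1}\Big)^{t-1}\le D\le\Delta\le\Big(\frac{en}{t-1}\Big)^{t-1}
\quad\text{and}\quad
\Big(\frac tr\Big)^r\le D\le K\le2\Big(\frac{en}r\Big)^r.
\]
These bounds, together with Stirling's formula, give the following.
\begin{itemize}
\item If $\theta=0$ then $\log D=(1+o(1))(t-1)\log(n/t)$ and $\Delta=D^{1+o(1)}$.
\item If $0<\theta<1$ then $K=e^{nH(\theta)+o(n)}$,
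$KD=e^{nJ(\theta,\theta)+o(n)}$ and $\log D=\Theta(n)$.
\item If $\theta=1$ then $K=D^{1+o(1)}$ and $2^r=D^{o(1)}$.
\end{itemize}
In every case $D\to\infty$.

\subsection{Small $t$}

\begin{lemma}\label{lsmall}
If $\theta=0$ then $e(\A)\ge KD^{1-o(1)}$.
\end{lemma}

\begin{proof}
By passing to subsequences, we may assume that either $t=o(\sqrt n)$ or
$t\ge c\sqrt n$ for some $c>0$. In the first case $K=(1-o(1))2^{n-1}$. At most
$\Delta(2^n-|\A|)$ far pairs have exactly one member in $\A$, so
\[
e(\A)\ge\Delta\big(|\A|-2^{n-1}\big)\ge(\varepsilon-o(1))KD.
\]

Now suppose that $t\ge c\sqrt n$. Fix a positive integer $q$, and put
\[
\ell=\Big\lfloor\frac n{\log(n/t)}\Big\rfloor,\qquad
h=\Big\lfloor\frac{t-1}{q+1}\Big\rfloor,\qquad f=t-1-qh\ge h.
\]
Note that $t=o(\ell)$ and $\ell=o(n)$. Divide $[q\ell]$ into consecutive intervals
$I_1,\ldots,I_q$ of length $\ell$. Call $A$ \emph{tame} if
$|S_A(i)-S_A((j-1)\ell)|\le h$ for all $j$ and all $i\in I_j$.

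By the maximal form of Hoeffding's inequality, at most $2q\,e^{-h^2/(2\ell)}2^n$
sets are not tame. On the other hand, we have
$\binom nk\ge e^{nH(1-2k/n)}/\sqrt{2n}$ and $H(x)\ge\log2-x^2$. Summing over the
$\lceil\sqrt n\rceil$ largest values of $k\le r$ gives
\[
K\ge2^{n-1}e^{-(t+1+2\sqrt n)^2/n}=2^ne^{-O(t^2/n)}.
\]
Since $t^2/n\ge c^2$ and $(h^2/\ell)/(t^2/n)\to\infty$, only $o(K)$ sets are not
tame.

Let $A$ be tame, so that $|A\cap I_j|\ge(\ell-h)/2$ for each $j$. Form $T$ by
taking the first $f$ elements of $A$, which lie in $I_1$, and then any $h$ further
elements from each of $A\cap I_1,\ldots,A\cap I_q$. We check that $T$ is
admissible. If $i\in I_1$ then $S_A(i)\le\min\{|A\cap[i]|,h\}\le|T\cap[i]|$. If
$i\in I_j$ with $j\ge2$ then $S_A(i)\le jh\le f+(j-1)h\le|T\cap[i]|$. If $i>q\ell$
then $|T\cap[i]|=t-1$. Hence
\[
N(A)\ge\binom{\lfloor\ell/3\rfloor}h^{q}\ge\Big(\frac\ell{4t}\Big)^{qh}
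=D^{q/(q+1)-o(1)}.
\]
The family $\W$ of Lemma~\ref{lrefl} has at least $(\varepsilon-o(1))K$ tame
members, so $e(\A)\ge KD^{q/(q+1)-o(1)}$. As $q$ was arbitrary, we are done.
\end{proof}

\subsection{Linear $t$}

When $0<\theta<1$ we can no longer afford to lose a constant factor for each
element of $T$. Call $A$ \emph{$\delta$-straight} if
$|S_A(i)-\theta i|\le\delta n$ for all $i$. Such sets have almost as many
admissible subsets as we could hope for.

\begin{lemma}\label{lstraight}
Let $0<\theta<1$ and $\xi>0$. There is a $\delta>0$ such that, for large $n$, every
$\delta$-straight set $A$ has $N(A)\ge De^{-\xi n}$.
\end{lemma}

\begin{proof}
Put $\kappa=2\theta/(1+\theta)<1$. If $j=|A\cap[i]|$ then $i=2j-S_A(i)$, so the
bound $S_A(i)\le\theta i+\delta n$ gives
\begin{equation}\label{line}
S_A(i)\le\kappa j+\delta n.
\end{equation}
Let $f=\lceil2\delta n/(1-\kappa)\rceil$, $k=t-1-f$ and
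$m=\lfloor k/\kappa\rfloor$, with $\delta$ small enough that $k>0$. For large $n$,
\[
f+m\le t/\kappa-2\delta n\le(1+\theta-\delta)n/2\le|A|.
\]
Form $T$ from the first $f$ elements of $A$ and $k$ of the next $m$. Choose the
latter so that, for each $u\le m$, at least $ku/m\ge\kappa u$ of the first $u$ are
taken. Every $k$-subset of $[m]$ has a cyclic rotation with this property: start
just after a point at which the subset is furthest behind its proportional share.
So there are at least $\binom mk/m$ choices.

Each such $T$ is admissible. Indeed, if $j\le f$ then $|T\cap[i]|=j\ge S_A(i)$. If
$f<j\le f+m$ then $|T\cap[i]|\ge f+\kappa(j-f)\ge\kappa j+\delta n$, and we apply
\eqref{line}. If $j>f+m$ then $|T\cap[i]|=t-1$.

Finally, $m$ and $k$ differ from $r+t-1$ and $t-1$ by $O_\theta(\delta n)$. So
Stirling's formula gives $\binom mk/m\ge De^{-\xi n}$ if $\delta$ is small enough.
\end{proof}

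If $\A$ has many sets that are not straight, we shall construct far pairs block by
block. The next lemma says that there are enough of them. It is a symmetric
relative of the convexity statements proved by Yu~\cite{yu} in connection with the
conjecture of Ordentlich, Polyanskiy and Shayevitz~\cite{ops}. We give a direct
proof.

\begin{lemma}\label{lent}
Let $0<\theta<1$ and $0<\zeta\le\gamma$. Suppose that $y_1,\ldots,y_q\in[0,1]$
satisfy $\av H(y_j)\ge H(\theta)$ and $\av y_j\le\theta-\gamma$. Then there are
$a_j\in[y_j,1]$ with
\[
\av a_j\le\theta-\zeta\qquad\text{and}\qquad
\av J(y_j,a_j)\ge(1-\zeta/\gamma)J(\theta,\theta).
\]
\end{lemma}

\begin{proof}
For $\beta\ge0$, consider the continuous function
\[
F(y)=\max_{y\le a\le1}\big(J(y,a)-\beta a\big),\qquad 0\le y\le1.
\]
We claim that $F(y)$ is an increasing convex function of $H(y)$. Put
$b=e^\beta\ge1$ and write $y=\sinh g/(b+\cosh g)$. This is an increasing bijection
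from $g\in(0,\infty)$ to $y\in(0,1)$. The distribution proportional to
$(e^g/b,\,e^{-g}/b,\,1,\,1)$ has the form \eqref{law} for this $y$, and by Gibbs'
inequality it attains the maximum. Hence
\[
F(y)=\log(2+2b^{-1}\cosh g)-gy,\qquad\text{and so}\qquad F'(y)=-g.
\]
Also $H'(y)=-\psi(g)/2$, where
\[
\psi(g)=\log\frac{b+e^g}{b+e^{-g}},\qquad
\psi'(g)=1-\frac{b^2-1}{1+b^2+2b\cosh g}.
\]
Thus $\psi$ is convex on $[0,\infty)$ with $\psi(0)=0$, so $\psi(g)/g$ is
non-decreasing. It follows that $dF/dH=2g/\psi(g)$ is positive and non-increasing
in $y$. As $H$ is decreasing in $y$, the claim follows.

For $a\ge\av y_j$, let $\phi(a)$ be the largest value of $\av J(y_j,a_j)$ subject
to $a_j\in[y_j,1]$ and $\av a_j\le a$. Then $\phi$ is non-negative, non-decreasing
and concave. As $\theta$ is an interior point of its domain, there is a
$\beta\ge0$ with $\phi(a)\le\phi(\theta)+\beta(a-\theta)$ for all $a$. For this
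$\beta$, the claim and Jensen's inequality give
\[
\phi(\theta)\ge\av F(y_j)+\beta\theta\ge F(\theta)+\beta\theta\ge J(\theta,\theta).
\]
Since $\phi(\theta-\gamma)\ge0$, concavity now yields
$\phi(\theta-\zeta)\ge(1-\zeta/\gamma)J(\theta,\theta)$.
\end{proof}

\begin{lemma}\label{llinear}
If $0<\theta<1$ then $e(\A)\ge KD^{1-o(1)}$.
\end{lemma}

\begin{proof}
Suppose not. Then, along a subsequence, $e(\A)<KDe^{-2\xi n}$ for some fixed
$\xi>0$. Take $\delta$ from Lemma~\ref{lstraight}. If half of the members of the
family $\W$ of Lemma~\ref{lrefl} were $\delta$-straight, we would have
$e(\A)\ge\varepsilon KDe^{-\xi n}/4$. So, for large $n$, at least $\varepsilon K/2$
members of $\A$ are not $\delta$-straight.

Put $\lambda=-H'(\theta)>0$ and $\gamma=\theta^2\delta^2/(32\lambda)$. Fix an
integer $q\ge\max\{4/\delta,2/\gamma\}$ so large that
$(2/\gamma+1)(\log4)/q\le\xi$. Let $\ell=\lfloor n/q\rfloor$, and divide $[q\ell]$
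into consecutive intervals $I_1,\ldots,I_q$ of length $\ell$. The \emph{type} of
$A$ is the sequence $(z_1,\ldots,z_q)$, where $z_j=|I_j-A|$.

Some type is shared by at least $\varepsilon K/(2(n+1)^q)$ members of $\A$ that
are not $\delta$-straight. Fix such a type and one such member $A$. Passing to a
further subsequence, we may assume that $1-2z_j/\ell\to x_j$ for each $j$. At most
$2^q\prod_j\binom\ell{z_j}$ sets have this type, so $\av H(x_j)\ge H(\theta)$.
Moreover, for every $i$ we have
\[
|S_A(i)-\theta i|\le\big(\av|x_j-\theta|+2/q+o(1)\big)n.
\]
Since $A$ is not $\delta$-straight, it follows that $\av|x_j-\theta|\ge\delta/2$.

Let $y_j=\max\{x_j,0\}$. Then $H(y_j)\ge H(x_j)$ and
$|y_j-\theta|\ge\theta|x_j-\theta|/2$. As $H''\le-1$, we obtain
\[
H(\theta)\le\av H(y_j)\le
H(\theta)-\lambda(\av y_j-\theta)-\tfrac12(\theta\delta/4)^2,
\]
and so $\av y_j\le\theta-\gamma$. Let $a_1,\ldots,a_q$ be given by
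Lemma~\ref{lent} with $\zeta=2/q$.

Suppose that a set $B$ contains $I_1$ and $[n]-[q\ell]$, and omits at most $z_j$
points of $I_{j+1}$ for each $j<q$. Then $B$ omits no more points than $A$ from
any initial segment of $[n]$. So $B$ dominates $A$, and $B\in\A$. We choose
ordered pairs $(B,B')$ of such sets so that, on $I_{j+1}$, the proportions of
points in both, in neither, in $B$ only and in $B'$ only are given by \eqref{law}
with $(y,a)=(y_j,a_j)$, up to $o(1)$. This is possible because $y_j\ge x_j$: we
need only reduce each of the last three counts by $o(\ell)$.

The two sets in such a pair agree on at most
\[
\big(1/q+\av a_j+o(1)\big)n\le\big(\theta-1/q+o(1)\big)n<t
\]
points, so they form a far pair. Since $J\le\log4$, the logarithm of the number of
these pairs is
\[
\ell\sum_{j<q}J(y_j,a_j)-o(n)\ge
\Big(\Big(1-\frac2{q\gamma}\Big)J(\theta,\theta)-\frac{\log4}q-o(1)\Big)n.
\]
By the choice of $q$, this gives $e(\A)\ge KDe^{-\xi n-o(n)}$, a contradiction.
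\end{proof}

\subsection{Large $t$}

For the last range we use a theorem of Alon, Jin and
Sudakov~\cite[Theorem 1.2]{ajs}: \emph{if $n>d$, then any finite collection of
Hamming balls of radius $d$ in $\pow[n]$ contains at most $2^{d+1}$ balls whose
intersection equals the intersection of the whole collection.} We combine this
with the sample compression argument of Littlestone and Warmuth~\cite{lw}.

\begin{lemma}\label{llarge}
If $\theta=1$ then $e(\A)\ge KD^{1-o(1)}$.
\end{lemma}

\begin{proof}
Let $d=n-t$, $h=2^{d+1}$ and $m=Ch$, where $C=C(\varepsilon)$ is a large integer.
Choose $A_1,\ldots,A_m\in\A$ independently and uniformly at random. For
$I\subset[m]$, let $\Y_I$ consist of the sets within distance $d$ of every $A_i$
with $i\in I$. Let $\Z_I$ consist of the sets within distance $d$ of every member
of $\Y_I$.

Suppose that there is no far pair among $A_1,\ldots,A_m$. By the theorem just
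quoted, $\Y_I=\Y_{[m]}$ for some $I$ of size $h$. Then every $A_j$ lies in $\Z_I$.
Every $A_j$ also lies in $\Y_I$, and so $\Z_I\subset\Y_I$. Hence $\Z_I$ has
diameter at most $d$, and $|\Z_I|\le K$ by Kleitman's theorem.

For fixed $I$, the family $\Z_I$ depends only on the $A_i$ with $i\in I$. So the
probability that there is no far pair is at most
\[
\binom mh(1+\varepsilon)^{-(m-h)}\le
\big(eC(1+\varepsilon)^{1-C}\big)^h\le\frac12.
\]
The probability that there is a far pair is at most $m^2e(\A)/|\A|^2$. Therefore
$e(\A)\ge K^2/(2m^2)$. This suffices, since $K\ge D$ and
$m\le C4^{r+1}=D^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tsup}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. By
Lemma~\ref{lcomp} we may take them to be compressed, and by passing to a
subsequence we may assume that $t/n$ converges. This contradicts one of
Lemmas~\ref{lsmall}, \ref{llinear} and~\ref{llarge}.
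\end{proof}

\section{Main result}\label{main}

\subsection{Containers}

We pass from counting to random families by the method of Kleitman and
Winston~\cite{kw}. The argument is standard, but we include it because our
parameters vary over a wide range.

\begin{lemma}\label{lcont}
Fix $0<\varepsilon\le1$. Let $G$ be a graph on a family $\V\subset\pow[n]$ with
$|\V|\ge K$, and put $L=\log(e|\V|/K)$. Suppose that every set of at least
$(1+\varepsilon)K$ vertices spans at least $K\Lambda$ edges, where $\Lambda\le K$.
If $p\Lambda/L^2\to\infty$ then, with high probability, every independent set of
$G$ contained in $\pow(n,p)$ has size at most $(1+3\varepsilon)pK$. Moreover, $G$
has at most $2^{(1+\varepsilon+o(1))K}$ independent sets.
\end{lemma}

\begin{proof}
Let $M=\lceil(1+\varepsilon)K\rceil\le2K$. By averaging over subsets of size $M$,
any $\C\subset\V$ with $|\C|\ge M$ induces a graph of average degree at least
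\[
\frac{2K\Lambda(|\C|-1)}{M(M-1)}\ge\frac{\Lambda|\C|}{2K}.
\]
Given an independent set $\I$, start with $\C=\V$ and $\F=\emptyset$. While
$|\C|\ge M$, take a vertex of largest degree in $G[\C]$, breaking ties in a fixed
order, and delete it from $\C$. If it lies in $\I$, add it to $\F$ and delete its
neighbours from $\C$ as well.

The whole process can be reconstructed from the final set $\F$, so we may call the
final set of remaining vertices $\C(\F)$. We have
$\F\subset\I\subset\F\cup\C(\F)$, the union being disjoint, and
$|\C(\F)|\le(1+\varepsilon)K$. Each addition to $\F$ multiplies $|\C|$ by at most
$1-\Lambda/(2K)$, so $|\F|\le q$, where $q=2KL/\Lambda$.

Write $q=xpK$. Then $xL\to0$, and $pK\ge p\Lambda\to\infty$. Summing over all
possible $\F$,
\begin{equation}\label{finger}
\sum_\F p^{|\F|}\le\Big(\frac{ep|\V|}q\Big)^q
=\exp\big(xpK(L+\log(1/x))\big)=e^{o(pK)}.
\end{equation}
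For large $n$, an independent subset of $\pow(n,p)$ of size more than
$(1+3\varepsilon)pK$ gives an $\F\subset\pow(n,p)$ with
$|\C(\F)\cap\pow(n,p)|\ge(1+2\varepsilon)pK$. For a given $\F$, Chernoff's bound
shows that this has probability at most $p^{|\F|}e^{-\varepsilon^2pK/5}$. So the
first assertion follows from \eqref{finger}. The second follows from
\eqref{finger} with $p=1$.
\end{proof}

\subsection{Proof of main result}

We prove Theorems~\ref{tkat} and~\ref{tkle} together. It is enough to prove each
assertion along some subsequence of any given sequence. So we may assume that
$t/n\to\theta$, that $t/\sqrt n$ tends to zero or is bounded away from zero, and
that $n-t$ is bounded or tends to infinity. We may also assume that $\eta<1$.

\begin{proof}[Proof of part (i)]
We have $pK\ge pD\to\infty$. So with high probability $\K\cap\pow(n,p)$ has size
$(1+o(1))pK$, which gives the lower bound on $X$.

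For the upper bound, let $\V=\pow[n]$ if $n-t\to\infty$, and let
$\V=\{A:|A|\ge t\}$ if $n-t$ is bounded. The latter case arises only in
Theorem~\ref{tkat}. Let $G$ be the graph of far pairs on $\V$. All the families
under consideration are independent sets of $G$.

We claim that $L=D^{o(1)}$. If $t=o(\sqrt n)$ then $L=O(1)$. If $n-t$ is bounded
then $L=O(\log n)$ and $D\ge t$. Otherwise both $r$ and $t$ tend to infinity, so
$D$ grows faster than any power of $n$, while $L\le n+1$.

By Theorem~\ref{tsup}, we may now apply Lemma~\ref{lcont} with
$\Lambda=D^{1-\eta/2}$ and any fixed $\varepsilon$, since
$p\Lambda\ge D^{\eta/2}$.
\end{proof}

For part (ii) we extend the construction of~\cite{btw}, adding some layers below
$\K$ and discarding the sets that cause conflicts.

\begin{proof}[Proof of part (ii)]
We cannot have $\theta=1$, since then $pK\le D^{-\eta+o(1)}\to0$. So $\theta<1$.

Suppose first that $t\ge c\sqrt n$. Then $\log D\ge(c/3)\sqrt n\log n$ for large
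$n$. Put $\beta=\eta c^2/100$ and $s=\lceil\beta n/t\rceil+1$, so that
$2s\le\min\{t,r\}$ for large $n$. Let
\[
\LL=\{A\subset[n]:|A|\ge n-r-s\}.
\]
Comparison with a geometric series gives $K\le(2n/t)\binom nr$. Since
$\binom n{r+j}\ge\binom nr$ for $1\le j\le s$, we obtain
\[
|\LL|\ge K+(s-1)\binom nr\ge(1+\beta/2)K.
\]

Let $A,B\in\LL$ be $t$-disjoint, and put $j=|A\cap B|$ and $w=|A^c\cap B^c|$. Then
$j-w=|A|+|B|-n\ge t-2s$. It follows that $w<2s$, that $t-2s\le j\le t-1$, and that
$|A|\le r+t-1+s$. Given $A$, the set $B$ is determined by $A\cap B$ and
$A^c\cap B^c$. So the number of choices for $B$ is at most
\[
(n+1)^{2s}\sum_{j=t-2s}^{t-1}\binom{r+t-1+s}j\le n^{10s}D\le D^{1+\eta/2}.
\]
Hence the expected number of members of $\LL\cap\pow(n,p)$ with a $t$-disjoint
partner in this family is at most $p|\LL|D^{-\eta/2}$. Delete them all. Every
member of $\LL$ has size at least $t$, so what remains is $t$-intersecting. With
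high probability it has size $(1-o(1))p|\LL|\ge(1+\beta/4)pK$.

This completes the proof of Theorem~\ref{tkat}. Taking $c=1$, it also proves
Theorem~\ref{tkle} when $\theta>0$. If $\theta=0$ then $p\Delta\to0$. So with high
probability all but $o(p2^n)$ members of $\pow(n,p)$ have no far partner in it.
They form a family of diameter at most $n-t$ and of size
$(1-o(1))p2^n\ge(2-o(1))pK$.
\end{proof}

In the proof of part (i) we may also use the last assertion of Lemma~\ref{lcont}.
As $\K$ has $2^K$ subfamilies, we obtain the following.

\begin{corollary}
For $2\le t\le n-2$, there are $2^{(1+o(1))K}$ $t$-intersecting families in
$\pow[n]$. If $n-t\to\infty$, the same is true of families of diameter at most
$n-t$.
\end{corollary}

When $t$ has order $\sqrt n$, there are many more $t$-disjoint pairs than far
pairs. This allows us to solve Problem~\ref{prob} exactly.

\begin{corollary}\label{croot}
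Let $t=\Theta(\sqrt n)$. The largest $t$-intersecting subfamily of $\pow(n,p)$ has
size $(1+o(1))pK$ with high probability if and only if $p\ge n^{-(1/2+o(1))t}$.
\end{corollary}

\begin{proof}
Here $D=n^{(1/2+o(1))t}$. So the condition is necessary, by
Theorem~\ref{tkat}(ii) and the need for $pK\to\infty$. For sufficiency, fix
$0<\varepsilon\le1$. We shall find $\beta>0$ such that any family $\A$ of size at
least $(1+\varepsilon)K$ has at least $KD^{1+\beta/2}$ $t$-disjoint pairs.
Since $K=\Theta(2^n)$, Lemma~\ref{lcont} then applies to the graph of
$t$-disjoint pairs on $\pow[n]$, with $L=O(1)$. By Lemma~\ref{lcomp} we may assume
that $\A$ is compressed.

Let $s=\lfloor\beta t\rfloor$ and $u=t-s$. By the central limit theorem, we may fix
$0<\beta<1$ so that $K(n,u)\le(1+\varepsilon/3)K$ for large $n$. By
Theorem~\ref{tsup}, applied with $u$ in place of $t$, there are at least
$Kn^{u/2-o(t)}$ pairs $(A,B)$ in $\A$ that agree on fewer than $u$ points. Discard
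those in which $A$ has fewer than $n/5$ elements in the first half of $[n]$, or
omits fewer than $n/5$ elements of the second half. This removes only
$2^ne^{-\Omega(n)}\Delta=o(K)$ pairs.

In each remaining pair, $A-B$ has at least $n/6$ elements in the first half, and
$B-A$ has at least $n/6$ in the second. Obtain $B'$ from $B$ by adding any $s$ of
the former and removing any $s$ of the latter. There are at least $n^{s-o(t)}$
ways to do this. The set $B'$ dominates $B$, so it lies in $\A$, and
$|A\cap B'|<u+s=t$. The sets $A$ and $B'$ agree on fewer than $2t$ points, and
these points include $B\sd B'$. So each pair $(A,B')$ arises at most $4^t$ times.
Hence the number of $t$-disjoint pairs is at least
$Kn^{u/2+s-o(t)}=KD^{1+\beta-o(1)}$, as required.
\end{proof}

\section{Concluding remarks}\label{end}

Together with the results of~\cite{btw}, Corollary~\ref{croot} shows that for all
$t=O(\sqrt n)$ the answer to Problem~\ref{prob} is $p\ge n^{-t/2-o(\sqrt n)}$. For
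larger $t$ we have found the threshold only up to a factor $D^{o(1)}$. In the
proof of part (ii), the number of conflicts exceeded $D$ by a factor of only
$n^{O(s)}$, which suggests a more precise answer.

\begin{question}
Suppose that $t/\sqrt n\to\infty$ and $t=o(n)$. Is $pD\ge n^{-o(n/t)}$ the exact
condition in Problem~\ref{prob}? If $t/n$ tends to a limit in $(0,1)$, is the
exact condition $pD\to\infty$?
\end{question}

Our results concern the size of the largest family and say nothing about its
structure. The latter may well require a larger value of $p$.

\begin{question}
For which $t$ and $p$ is it true, with high probability, that every largest
$t$-intersecting subfamily of $\pow(n,p)$ is contained in a copy of $\K$?
\end{question}

\end{document}
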